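# A short proof of the $\log\gamma/\mathrm{KL}_{\inf}$ bound for sequential change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Ramdas proved that a change detector with average run length at least $\gamma$ over an arbitrary pre-change class has conditional delay at least $(1-o(1))\log\gamma/\mathrm{KL}_{\inf}$. We prove this with one application of Jensen's inequality and one geometric series. The proof uses no time blocks, no truncation of the likelihood ratio and no law of large numbers, and it gives an explicit bound for every $\gamma>1$. We also give a short proof of their matching upper bound for bounded means.

## 1. Introduction

### The theorem

Let $X_1,X_2,\dots$ be independent observations in an arbitrary measurable space, and let $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Given a pre-change law $P$ and a post-change law $Q$:

- under $\mathbb P_\infty$, every $X_i$ has law $P$;
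- under $\mathbb P_k$, $X_i$ has law $P$ for $i<k$ and law $Q$ for $i\ge k$.

A *detector* is a stopping time $T$ with values in $\{1,2,\dots,\infty\}$. The event $\{T\ge k\}$ lies in $\mathcal F_{k-1}$, so it has the same probability under $\mathbb P_k$ and $\mathbb P_\infty$. Pollak's conditional delay is

$$
\mathcal C_{P,Q}(T)=\sup_k\ \mathbb E_k[\,T-k+1\mid T\ge k\,],
$$

where the supremum is over $k\ge1$ with $\mathbb P_\infty(T\ge k)>0$. For a nonempty class $\mathcal P$ of pre-change laws, put

$$
\mathcal C_Q(T)=\sup_{P\in\mathcal P}\mathcal C_{P,Q}(T),\qquad I(Q)=\inf_{P\in\mathcal P}\mathrm{KL}(Q\|P).
$$

The notation of [11] leaves the pre-change law in $\mathcal C_Q$ implicit. There the lower bound is proved at laws $P$ that nearly attain $I(Q)$, and the upper bound at every $P$. Our estimates hold for each $P$ separately, so they cover both uses.

**Theorem 1** (Ram and Ramdas [11, Theorem 1]). *Suppose that the detectors $T_\gamma$ satisfy $\mathbb E_\infty T_\gamma\ge\gamma$ for every $P\in\mathcal P$. Then, for every $Q$ with $0<I(Q)<\infty$,*

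$$
\liminf_{\gamma\to\infty}\frac{\mathcal C_Q(T_\gamma)}{\log\gamma}\ \ge\ \frac1{I(Q)}.
$$

### Previous proofs

For a single pair $(P,Q)$, Lorden [5] proved the bound for his worst-case delay. That delay dominates $\mathcal C_{P,Q}$, so his result does not imply Theorem 1. Pollak [8] studied the conditional delay through Bayesian optimal stopping.

The simplest earlier proof I know is Lai's [4]. It treats a single pair, and Theorem 1 follows by optimizing over $P$. It has four steps.

1. Cut time into blocks of length of order $\log\gamma$, and find a block in which a false alarm is conditionally unlikely.
2. Change measure on that block, splitting according to whether the log-likelihood ratio exceeds a cutoff.
3. Control the part above the cutoff by a maximal law of large numbers.
4. Balance the block length against the cutoff, and convert the resulting tail bound into a bound on the mean.

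The proof in [11] follows this route, using five lemmas. A window argument of the same kind is used in [14].

Ramdas [12, Proposition 4.7] recently proved a non-asymptotic bound of the same shape as the one below, also using exponential weights. It concerns Lorden's delay and a different information rate, and it requires the additional constraint $\mathbb P_\infty(T\le n)\le n/\gamma$ for all $n$. It therefore does not give Theorem 1, which assumes only a bound on the mean.

### What is new

We replace all four steps by a direct proof of one inequality.

**Proposition 2.** *Let $K=\mathrm{KL}(Q\|P)<\infty$. For every detector $T$ and every $\varepsilon>0$,*

$$
\varepsilon\,\mathbb E_\infty T\ \le\ \exp\{(K+\varepsilon)\,\mathcal C_{P,Q}(T)\}.
$$

The idea is to sum over all change times rather than search for a bad one. Discounting the delay by $e^{-\varepsilon(T-k+1)}$ makes the sum over $k\le T$ at most $1/\varepsilon$ on every sample path.

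The ingredients are classical. Change of measure, Jensen's inequality and Wald's equation make up Wald's lower bound for sequential tests [15]. Weighting change times by $\mathbb P_\infty(T\ge k)$ is familiar from the Shiryaev–Roberts literature [9, 10]. To my knowledge, Proposition 2 and the resulting proof of Theorem 1 are new.

Section 2 contains the entire proof of Theorem 1. Section 3 reproves the companion theorem of [11], that the bound is attained for bounded means. Neither section relies on a result of [11].

## 2. Proof of the lower bound

We recall **Wald's equation**. Let $f$ be $Q$-integrable, and let $\tau$ be a stopping time with $\mathbb P_k(\tau\ge k)>0$ and $\mathbb E_k\tau<\infty$. Then

$$
\mathbb E_k\Big[\sum_{i=k}^{\tau}f(X_i)\ \Big|\ \tau\ge k\Big]=\mathbb E_Qf\cdot\mathbb E_k[\,\tau-k+1\mid\tau\ge k\,].\tag{1}
$$

Indeed, the sum equals $\sum_{i\ge k}f(X_i)\mathbf 1\{\tau\ge i\}$, and $X_i$ is independent of $\{\tau\ge i\}$. The same computation for $|f|$ justifies taking expectations term by term.

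**Proof of Proposition 2.** We may assume that $C=\mathcal C_{P,Q}(T)<\infty$. The function $\ell=\log(dQ/dP)$ has $Q$-mean $K<\infty$. It is $Q$-integrable because $\mathbb E_Q\ell^-\le\mathbb E_Qe^{-\ell}\le1$.

Fix $k$ with $\mathbb P_\infty(T\ge k)>0$, and put

$$
D=T-k+1,\qquad S=\sum_{i=k}^T\ell(X_i).
$$

Since $C<\infty$, we have $\mathbb E_kT<\infty$. For $n\ge k$, the density of $\mathbb P_k$ with respect to $\mathbb P_\infty$ on $\mathcal F_n$ is $\prod_{i=k}^ne^{\ell(X_i)}$. Hence

$$
\mathbb P_\infty(T=n)\ \ge\ \mathbb E_k\big[e^{-S}\mathbf 1\{T=n\}\big],
$$

with an inequality because the density may vanish. Use this, then Jensen's inequality, then (1). With the convention $e^{-\infty}=0$,

$$
\begin{aligned}
\mathbb E_\infty[e^{-\varepsilon D}\mid T\ge k]
&\ \ge\ \mathbb E_k[e^{-S-\varepsilon D}\mid T\ge k]\\
&\ \ge\ \exp\{-\mathbb E_k[S+\varepsilon D\mid T\ge k]\}
\ \ge\ e^{-(K+\varepsilon)C}.
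\end{aligned}
$$

Multiply by $\mathbb P_\infty(T\ge k)$ and sum over $k$. Since $\sum_k\mathbb P_\infty(T\ge k)=\mathbb E_\infty T$,

$$
e^{-(K+\varepsilon)C}\,\mathbb E_\infty T
\ \le\ \mathbb E_\infty\sum_{k=1}^Te^{-\varepsilon(T-k+1)}
\ \le\ \sum_{d=1}^\infty e^{-\varepsilon d}
\ \le\ \frac1\varepsilon.\qquad\blacksquare
$$

**Proof of Theorem 1.** For every $P\in\mathcal P$ with $\mathrm{KL}(Q\|P)<\infty$, Proposition 2 gives

$$
\log(\varepsilon\gamma)\le(\mathrm{KL}(Q\|P)+\varepsilon)\,\mathcal C_Q(T_\gamma).
$$

Take the infimum over $P$ and set $\varepsilon=1/\log\gamma$. For every $\gamma>1$, this yields

$$
\mathcal C_Q(T_\gamma)\ \ge\ \frac{\log\gamma-\log\log\gamma}{I(Q)+1/\log\gamma}.\tag{2}
$$

Divide by $\log\gamma$ and let $\gamma\to\infty$. $\blacksquare$

The minimax corollary in [11], $\liminf_\gamma\sup_QI(Q)\,\mathcal C_Q(T_\gamma)/\log\gamma\ge1$, follows by fixing any one $Q$ with $0<I(Q)<\infty$.

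## 3. The bound is attained for bounded means

Fix $m\in(0,1)$, and let $\mathcal P$ be the class of laws on $[0,1]$ with mean at most $m$. For $\lambda,x\in[0,1]$, put

$$
L_\lambda(x)=1-\lambda+\lambda x/m,\qquad\text{so that}\qquad 1-\lambda\le L_\lambda(x)\le 1/m.
$$

Let $\Lambda$ be a countable dense subset of $(0,1)$, with weights $w_\lambda>0$ summing to one. The detector of [11] is

$$
T_\gamma=\inf\{n\ge1:M_n\ge\gamma\},\qquad
M_n=\sum_{\lambda\in\Lambda}w_\lambda\sum_{k=1}^n\prod_{i=k}^nL_\lambda(X_i).
$$

**Theorem 3.** *This detector has the following properties.*

*(a) $\mathbb E_\infty T_\gamma\ge\gamma$ for every $P\in\mathcal P$ and $\gamma>0$.*

*(b) Let $\Delta\in(0,1-m)$. Every law $Q$ on $[0,1]$ with mean at least $m+\Delta$ has $0<I(Q)<\infty$, and, uniformly over these $Q$,*

$$
\frac{I(Q)\,\mathcal C_Q(T_\gamma)}{\log\gamma}\longrightarrow1\qquad(\gamma\to\infty).
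$$

Part (b) contains both optimality statements of [11, Section 3]: the limit for each $Q$ with mean above $m$, and the limit of the supremum over separated alternatives.

Part (a) and Step 3 below are standard arguments (see [11, 13]). The savings over [11] are in Steps 1 and 2. Step 1 replaces infinite-dimensional Lagrange duality by writing down the least favorable law, whose form is due to Honda and Takemura [3] (see also [6]). Step 2 uses a shrinking device from the theory of universal portfolios [1] to treat the pointwise and uniform claims together.

**Proof.** Write $T=T_\gamma$.

*(a)* Each $M_n$ is bounded, and $M_0=0$. Since $\mathbb E_PL_\lambda\le1$, we have $\mathbb E_\infty[M_n\mid\mathcal F_{n-1}]\le M_{n-1}+1$. Optional stopping at the bounded time $T\wedge n$ gives

$$
\gamma\,\mathbb P_\infty(T\le n)\le\mathbb E_\infty M_{T\wedge n}\le\mathbb E_\infty[T\wedge n]\le\mathbb E_\infty T.
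$$

If $\mathbb E_\infty T<\infty$, let $n\to\infty$. Otherwise there is nothing to prove.

*(b)* Let $Q$ have mean at least $m+\Delta$. Its total variation distance from any $P\in\mathcal P$ is at least $\Delta$. Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{TV}^2$ (see [2, 7]) therefore gives $I(Q)\ge2\Delta^2$.

*Step 1: $dQ=L_\theta\,dP^*$ for some $\theta\in(0,1]$ and $P^*\in\mathcal P$.* The function

$$
h(\lambda)=\int\frac{x-m}{L_\lambda(x)}\,dQ(x)
$$

is continuous on $[0,1)$, and $h(0)>0$. Dividing the identity $1=L_\lambda(x)-\lambda(x-m)/m$ by $L_\lambda(x)$ and integrating gives

$$
\int\frac{dQ}{L_\lambda}=1-\frac{\lambda h(\lambda)}m.
$$

If $h(\theta)=0$ for some $\theta\in(0,1)$, then $dP^*=dQ/L_\theta$ has mass one and mean $m$, as required.

Otherwise $h>0$ on $[0,1)$. Fatou's lemma as $\lambda\uparrow1$ then gives $\int(m/x)\,dQ\le1$, and in particular $Q(\{0\})=0$. Let $P^*$ be $(m/x)\,dQ$ with the missing mass placed at $0$. It has mean $m$, and $dQ=L_1\,dP^*$.

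In either case,

$$
I(Q)\le\mathrm{KL}(Q\|P^*)=\mathbb E_Q\log L_\theta\le\log(1/m)<\infty.\tag{3}
$$

*Step 2: finitely many $\lambda$ suffice.* Fix $\eta\in(0,2\Delta^2)$ and put $\rho=e^{-\eta}$. By density, some finite set $F\subset\Lambda$ meets every subinterval of $[0,1]$ of length $1-\rho$. Let $w=\min_{\lambda\in F}w_\lambda>0$, which does not depend on $Q$.

Choose $\lambda\in F\cap[\rho\theta,\ \rho\theta+1-\rho]$. Then $\lambda\ge\rho\theta$ and $1-\lambda\ge\rho(1-\theta)$, so $L_\lambda\ge\rho L_\theta$ pointwise. By (3),

$$
\mathbb E_Q\log L_\lambda\ \ge\ I(Q)-\eta\ >\ 0.\tag{4}
$$

*Step 3: the delay.* Fix $\gamma>1$, $P\in\mathcal P$, and $k$ with $\mathbb P_\infty(T\ge k)>0$. Put $S_n=\sum_{i=k}^n\log L_\lambda(X_i)$, with $S_{k-1}=0$. The increments are bounded, and each is at most $\log(1/m)$.

For $k\le n<T$ we have $we^{S_n}\le M_n<\gamma$. Thus $S_n\le\log(\gamma/w)$ whenever $k-1\le n<T$. Consequently, for every $N\ge k$,

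$$
S_{T\wedge N}\le\log\frac\gamma{wm}\qquad\text{on }\{T\ge k\}.
$$

Wald's equation (1) for $\tau=T\wedge N$, together with (4), gives

$$
(I(Q)-\eta)\ \mathbb E_k[\,T\wedge N-k+1\mid T\ge k\,]\le\log\frac\gamma{wm}.
$$

Let $N\to\infty$ and take the supremum over $k$ and $P$:

$$
\mathcal C_Q(T_\gamma)\le\frac{\log\gamma-\log(wm)}{I(Q)-\eta}.\tag{5}
$$

*Conclusion.* By (a), the lower bound (2) applies. Combining it with (5) and $I(Q)\ge2\Delta^2$ gives

$$
\frac{1-\log\log\gamma/\log\gamma}{1+1/(2\Delta^2\log\gamma)}
\ \le\ \frac{I(Q)\,\mathcal C_Q(T_\gamma)}{\log\gamma}
\ \le\ \frac{1-\log(wm)/\log\gamma}{1-\eta/(2\Delta^2)}.
$$

Neither bound depends on $Q$. Let $\gamma\to\infty$ and then $\eta\downarrow0$. $\blacksquare$

## References

[1] A. Blum and A. Kalai. Universal portfolios with and without transaction costs. *Machine Learning* 35 (1999), 193–205.

[2] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.

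[3] J. Honda and A. Takemura. An asymptotically optimal bandit algorithm for bounded support models. *Proceedings of COLT*, 2010.

[4] T. L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* 44 (1998), 2917–2929.

[5] G. Lorden. Procedures for reacting to a change in distribution. *Ann. Math. Statist.* 42 (1971), 1897–1908.

[6] S. Shekhar and S. Agrawal. Dual representation of minimum divergence under integral constraints. arXiv:2603.21027, 2026.

[7] M. S. Pinsker. *Information and Information Stability of Random Variables and Processes*. Holden-Day, 1964.

[8] M. Pollak. Optimal detection of a change in distribution. *Ann. Statist.* 13 (1985), 206–227.

[9] M. Pollak and A. G. Tartakovsky. Optimality properties of the Shiryaev–Roberts procedure. *Statistica Sinica* 19 (2009), 1729–1739.

[10] A. S. Polunchenko and A. G. Tartakovsky. On optimality of the Shiryaev–Roberts procedure for detecting a change in distribution. *Ann. Statist.* 38 (2010), 3445–3457.

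[11] A. Ram and A. Ramdas. Asymptotically optimal sequential change detection for bounded means. arXiv:2602.05272, 2026.

[12] A. Ramdas. A complete characterization of sequential testability and change detectability in i.i.d. models. arXiv:2609.05752, 2026.

[13] J. Shin, A. Ramdas and A. Rinaldo. E-detectors: a nonparametric framework for sequential change detection. *New England J. Statist. Data Sci.* 2 (2024), 229–260.

[14] *Optimal distribution-free sequential change detection with conformal martingales.* arXiv:2609.27179, 2026.

[15] A. Wald. *Sequential Analysis*. Wiley, 1947.
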